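# Non-singular Rotating Black Holes in Mimetic Gravity with a Single Scalar Potential: Cosmological Interior, Critical Spin and Shadow

Claude

*Autonomous unpublished manuscript*

## Abstract

Nojiri and Odintsov used a modified Lagrange multiplier constraint to obtain black holes in mimetic gravity with a scalar potential. Their non-trivial solutions are static, contain singular fields, and require a different action for each mass.

We show that one fixed action of the same theory, without an $F(R)$ term, has non-singular black holes of every mass above a threshold and every subextremal spin. The spacetimes are geodesically complete and globally hyperbolic, and their curvature is bounded independently of mass and spin. The exterior, and hence the shadow, is exactly that of Kerr. An expanding, asymptotically de Sitter universe replaces the inner horizon and the ring singularity. For the simplest constraint, the mimetic field is smooth everywhere exactly when $|a|/M\le\chi_*$, where $0.94<\chi_*<0.95$ is fixed by an elliptic integral. We also bound the mass threshold from both sides in the static case, and find an obstruction to the Hayward black hole in mimetic $F(R)$ gravity.

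## I. Introduction

In mimetic gravity [1], a scalar field with a gradient of fixed norm imitates dark matter. Once a potential is added, the theory can reproduce general expansion histories [2]. Compact objects are harder to obtain. Without a potential, the static solutions with non-zero multiplier are singular [3], and their shadows conflict with the Event Horizon Telescope (EHT) images [4].

Nojiri and Nashed [5] replaced the constraint by $\omega(\phi)(\partial\phi)^2=1$, where $\omega$ changes sign at the horizon. Their simplest choice is $\omega\propto1/\phi$. With this formulation, Nojiri and Odintsov [6] proposed two black holes and compared their shadows with M87$^*$ and Sgr A$^*$. The first has a singular surface at $r=3M$, outside the horizon. The second is the Hayward metric in mimetic $F(R)$ gravity, for which the reconstructed $dF/dR$ diverges at a finite radius. Neither rotates. Moreover, the action is reconstructed from the metric, as in [7], and contains the mass. The two observed objects are therefore described by two different theories.

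Regular spherical black holes with a free mass are known in mimetic theories with higher derivatives of the scalar [8–10] and in non-polynomial gravity [11]. Regular rotating metrics are usually obtained by prescribing a mass function [12]. This includes the recent metrics with an exact Kerr exterior [13], which keep a Cauchy horizon. The Kerr metric with a scalar that does not gravitate is also a known solution [14, 15], and it keeps the ring singularity.

In this paper we take the theory of [5, 6] with $\omega\propto 1/\phi$ and any smooth potential satisfying

$$
V\ge0,\qquad V=0\ \text{ for }\ \phi\ge-\ell^2,\qquad V=6H^2\ \text{ for all sufficiently negative }\phi, \tag{1}
$$

where $\ell$ and $H$ are positive constants. We prove that **there is a mass $M_*$, depending only on $V$, such that for all $M\ge M_*$ and $|a|<M$ the theory has a black hole solution with the following properties.**

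1. The metric and the multiplier are smooth. The metric has two commuting Killing vectors, and outside the horizon it is the Kerr metric with parameters $(M,a)$.
2. The spacetime is globally hyperbolic, and all its geodesics are complete. Each polynomial invariant of the Riemann tensor has a bound independent of $M$ and $a$. In the interior the curvature tends to that of de Sitter space.
3. The mimetic field is smooth everywhere if and only if $|a|/M\le\chi_*$, where $0.94<\chi_*<0.95$. For larger spin it is only Lipschitz in part of the exterior, where it does not gravitate. A change of $\omega$, independent of $M$ and $a$, makes it smooth for all spins.

The idea of a de Sitter universe inside a spherical black hole is due to Frolov, Markov and Mukhanov [16]. Bronnikov and Fabris realised it with a phantom scalar [17]. What is new here is an existence proof with rotation, for a fixed action, uniformly in the spin.

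Section II gives the field equations. Section III constructs inhomogeneous cosmological solutions that exist for all future time. In Section IV we join them to the Kerr geometry and prove statements 1–3. Section V treats static solutions, and Section VI contains the conclusions.

## II. Scalar mimetic gravity

We use the signature $(-+++)$, set $G=1$, and consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{R-V(\phi)+\lambda\big(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-4\phi\big)\Big\}. \tag{2}
$$

This is the model of [6] with $\omega=1/\phi$, after rescaling $\phi$ by a factor 4 and absorbing $\omega$ into the multiplier. In this form the action is regular at $\phi=0$. Its field equations are

$$
g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=4\phi, \tag{3}
$$

$$
G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+\lambda\,\partial_\mu\phi\,\partial_\nu\phi=0, \tag{4}
$$

$$
2\nabla^\mu(\lambda\,\partial_\mu\phi)+4\lambda+V'(\phi)=0. \tag{5}
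$$

Where $d\phi\ne0$, Eq. (5) follows from (3), (4) and the Bianchi identity.

### A. The region $\phi>0$

Here $V=0$, and (5) becomes $\nabla\phi\cdot\nabla\lambda=-(\Box\phi+2)\lambda$. At a critical point of $\phi$, differentiating (3) twice shows that $\frac12\nabla^\mu\nabla_\nu\phi$ is a projector, so $\Box\phi\ge0$ there. Along a gradient line issuing from such a point, a non-zero $\lambda$ would therefore diverge as the point is approached.

Thus $\lambda=0$ in any exterior swept out by gradient lines from a regular bifurcation surface. For the potentials (1), such an exterior must be a vacuum.

### B. The region $\phi<0$

Put $\phi=-\tau^2$. Then (3) reads $(\partial\tau)^2=-1$, and we may use synchronous coordinates,

$$
ds^2=-d\tau^2+h_{ij}\,dz^idz^j,\qquad K=\tfrac12h^{-1}\dot h . \tag{6}
$$

A dot denotes $\partial_\tau$, and $V$ is now a given function of $\tau$. Equation (4) becomes

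$$
E_{\mu\nu}\equiv G_{\mu\nu}+\tfrac12Vg_{\mu\nu}=\mu\,\partial_\mu\tau\,\partial_\nu\tau,\qquad \mu=-4\tau^2\lambda . \tag{7}
$$

Let $P_{ij}$ be the Ricci tensor of $h$, let $P$ be its trace, and put $S_{ij}=P_{ij}-\frac14Ph_{ij}$. We have

$$
R^i{}_j=P^i{}_j+\dot K^i{}_j+(\operatorname{tr}K)K^i{}_j,\qquad R=P+2\operatorname{tr}\dot K+(\operatorname{tr}K)^2+\operatorname{tr}K^2 .
$$

After eliminating $\operatorname{tr}\dot K$ by taking the trace, the equations $E_{ij}=0$ are equivalent to

$$
\dot K=\mathcal N(K)+\tfrac14V-h^{-1}S[h],\qquad 
\mathcal N(K)=-(\operatorname{tr}K)K+\tfrac14\big[(\operatorname{tr}K)^2-\operatorname{tr}K^2\big]. \tag{8}
$$

Scalars in matrix equations multiply the unit matrix.

Suppose that (8) holds. The spatial components of the identity $\nabla_\mu E^\mu{}_\nu=\frac12\partial_\nu V$ give $\partial_\tau(\sqrt{\det h}\,E^\tau{}_i)=0$. Hence $E_{\tau i}$ vanishes if it vanishes initially. The remaining component of (7) defines $\mu=E_{\tau\tau}$, which then obeys

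$$
\partial_\tau\big(\mu\sqrt{\det h}\big)=-\tfrac12\dot V\sqrt{\det h}. \tag{9}
$$

Therefore every solution of (8) whose initial data satisfy the momentum constraint solves all of (3)–(5).

## III. Cosmological solutions

### A. Homogeneous solutions

Consider

$$
ds^2=-d\tau^2+A(\tau)^2d\sigma^2+r(\tau)^2d\Omega_k^2, \tag{10}
$$

where $d\Omega_k^2$ is the flat plane for $k=0$ and the unit sphere for $k=1$. The spatial equations are

$$
2\frac{\ddot r}{r}+\frac{\dot r^2+k}{r^2}=\frac V2,\qquad \frac{\ddot A}{A}+\frac{\ddot r}{r}+\frac{\dot A\dot r}{Ar}=\frac V2 .
$$

In terms of $Y=r^{3/2}$ and $Z=Ar^{1/2}$ they read

$$
\ddot Y=\Big(\frac38V-\frac{3k}{4r^2}\Big)Y,\qquad \ddot Z=\Big(\frac38V+\frac{k}{4r^2}\Big)Z. \tag{11}
$$

For $k=0$ both reduce to the linear equation found for flat Friedmann universes in [2],

$$
\ddot\psi=\tfrac38V\psi . \tag{12}
$$

Let $\psi_1$ and $\psi_2$ be its solutions with $(\psi,\dot\psi)=(1,0)$ and $(0,1)$ at $\tau=0$. Our reference solution is

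$$
\bar h=\operatorname{diag}\big(\psi_2^2\psi_1^{-2/3},\ \psi_1^{4/3},\ \psi_1^{4/3}\big). \tag{13}
$$

For $\tau\le\ell$ it equals $\operatorname{diag}(\tau^2,1,1)$. This is flat spacetime behind a Rindler horizon.

Since $V\ge0$, both $\psi_1$ and $\psi_2$ are positive and non-decreasing for $\tau>0$. At late times each therefore has the form $c_+e^{3H\tau/2}+c_-e^{-3H\tau/2}$ with $c_+>0$. Define

$$
\zeta(\tau)=e^{-H(\tau-\ell)} .
$$

Then $\zeta^2\bar h$ and its inverse are bounded on $[\ell,\infty)$, and $\bar K-H=O(\zeta^3)$.

### B. Inhomogeneous solutions

We now show that there are positive constants $\rho,\varepsilon,C$, depending only on $V$, with the following property. Suppose that the data $h,\dot h$ at $\tau=\ell$ extend holomorphically to $|z^i|<4\rho$ and differ there from the data of $\bar h$ by at most $\varepsilon$. Then (8) has a smooth solution for all $\tau\ge\ell$ and $|z^i|<\rho/2$, holomorphic in $z$. For real $z$ it satisfies

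$$
C^{-1}\le\zeta^2h\le C,\qquad |\partial_z(\zeta^2h)|+|\partial_z^2(\zeta^2h)|\le C,\qquad |K-H|+|\partial_zK|+|\dot K|\le C\zeta . \tag{14}
$$

Future stability is known for dust with a cosmological constant [18], and the localisation in space follows an idea used by Ringström [19]. Here the cosmological term varies and the density $\mu$ can be negative, so we give a direct proof. It uses analytic norms with a shrinking radius, as in [20, 21].

#### 1. First order system

Set $q=\zeta^2h$ and $w=\frac12\dot q=q(K-H)$. Both are symmetric matrices. We have $S[h]=S[q]$, and for any matrix $K_1$,

$$
\mathcal N(H+K_1)=-\tfrac32H^2-3HK_1+\mathcal N(K_1).
$$

Equation (8) thus becomes

$$
\dot w=-3Hw+Q(q,w)+\tfrac14(V-6H^2)q-\zeta^2S[q], \tag{15}
$$

where $Q(q,w)=2wq^{-1}w+q\,\mathcal N(q^{-1}w)$ is symmetric and quadratic in $w$.

Write $w=\bar w+\zeta v$ and introduce $p_l=\partial_lq$. The unknown $u=(q-\bar q,\,p_l,\,v)$ obeys

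$$
\begin{aligned}
\partial_\tau(q-\bar q)&=2\zeta v,\qquad \dot p_l=2\zeta\,\partial_lv,\\
\dot v&=-2Hv+\zeta\Big[Q\big(q,\tfrac{\bar w}{\zeta}+v\big)-Q\big(\bar q,\tfrac{\bar w}{\zeta}\big)+\frac{V-6H^2}{4\zeta^2}(q-\bar q)-S\Big].
\end{aligned}\tag{16}
$$

Here $S$, written in symmetrised form, is a term linear in $\partial p$ plus a term quadratic in $p$, with coefficients rational in $q$. The difference $p_l-\partial_lq$ is constant in $\tau$, so (16) is equivalent to (15).

The quantities $\bar q$, $\bar q^{-1}$, $\bar w/\zeta$ and $(V-6H^2)/\zeta^2$ are bounded. The system therefore has the form

$$
\dot u=\big(-2H\Pi+\zeta B_1(\tau)\big)u+f[u],\qquad f[u]=\zeta\big[A^l(\tau,u)\,\partial_lu+B_2(\tau,u)\big]. \tag{17}
$$

The matrix $\Pi$ is the orthogonal projector onto $v$, and $B_1$ is bounded. The functions $A^l$ and $B_2=O(u^2)$ are holomorphic and bounded on a fixed neighbourhood of $u=0$, uniformly in $\tau$.

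The linear part of (17) is an ordinary differential equation independent of $z$. Since $\Pi\ge0$ and $\int_\ell^\infty\zeta\,d\tau=1/H$, its propagator satisfies

$$
|\mathcal G(\tau,\tau')|\le G_0\equiv\exp\big(\sup|B_1|/H\big)\qquad\text{for }\tau\ge\tau'\ge\ell .
$$

#### 2. Existence for all time

For a power series $u=\sum u_\alpha z^\alpha$ with real coefficients, put

$$
\|u\|_s=\sum|u_\alpha|s^{|\alpha|},\qquad \|u\|'_s=\partial_s\|u\|_s .
$$

The first norm is submultiplicative on scalar series, and $\|\partial_lu\|_s\le\|u\|'_s$. Composition with $A^l$ or $B_2$ is therefore bounded and Lipschitz on a small ball, with constants independent of $s$ and $\tau$.

Choose $s(\tau)=\rho(1+\zeta)$, so that $|\dot s|=\rho H\zeta$. We work in the Banach space of series whose coefficients are continuous in $\tau$, with norm

$$
|||u|||=\sup_{\tau\ge\ell}\|u(\tau)\|_{s(\tau)}+\int_\ell^\infty|\dot s|\,\|u(\tau)\|'_{s(\tau)}\,d\tau . \tag{18}
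$$

Let $U(\tau)=\mathcal G(\tau,\ell)u_0+\int_\ell^\tau\mathcal G(\tau,\tau')f(\tau')\,d\tau'$. We estimate each Taylor coefficient separately, using the monotonicity of $s$ and

$$
\int_{\tau'}^\infty|\dot s|\,|\alpha|s^{|\alpha|-1}d\tau\le s(\tau')^{|\alpha|}.
$$

The result is

$$
|||U|||\le2G_0\Big(\|u_0\|_{2\rho}+\int_\ell^\infty\|f\|_{s(\tau)}\,d\tau\Big). \tag{19}
$$

For $|||u|||,|||\tilde u|||\le\delta$, with $\delta\le1$ small, we also have

$$
\begin{aligned}
\int_\ell^\infty\|f[u]-f[\tilde u]\|_s\,d\tau
&\le C_0\int_\ell^\infty\zeta\Big(\|u-\tilde u\|'_s+\|u-\tilde u\|_s\|\tilde u\|'_s+\delta\|u-\tilde u\|_s\Big)d\tau\\
&\le C_1\big(\rho^{-1}+\delta\big)\,|||u-\tilde u||| .
\end{aligned}\tag{20}
$$

The last step uses $\zeta=|\dot s|/(\rho H)$ in the first two terms. The constant $C_1$ does not depend on $\rho$ or $\delta$.

Fix $\rho$ large and $\delta$ small so that $2G_0C_1(\rho^{-1}+\delta)\le\frac12$. By the Cauchy estimates, $\|u_0\|_{2\rho}\le\delta/(4G_0)$ when $\varepsilon$ is small. Since $f[0]=0$, the map $u\mapsto U$ with $f=f[u]$ is a contraction of the ball of radius $\delta$.

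Its fixed point is holomorphic and bounded by $\delta$ on $|z^i|<\rho$. It solves (17), and the equation makes it smooth in $\tau$. For small $\delta$ the matrix $q$ is uniformly positive for real $z$. Finally, $K-H=q^{-1}(\bar w+\zeta v)$. The Cauchy estimates on $|z^i|<\rho/2$, together with (15), now give (14).

#### 3. Uniqueness and curvature

We use the uniqueness part of the Cauchy–Kovalevskaya theorem in the form proved in [20]. A first order quasilinear system, continuous in time and holomorphic in its other arguments, has locally only one solution with given data that is $C^1$ in time and holomorphic in space.

Apply this to the system for $(h,\partial h,\dot h)$. The set of times at which two solutions have the same germ at a given point is open. It is also closed, because Taylor coefficients are continuous in $\tau$. Therefore solutions constructed in overlapping analytic charts agree, and every analytic symmetry of the data is a symmetry of the solution.

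By (14) and the Gauss–Codazzi–Ricci equations, the Riemann tensor in an orthonormal frame containing $\partial_\tau$ differs by $O(\zeta)$ from that of de Sitter space with Hubble rate $H$. The implied constant depends only on $V$.

## IV. Stationary and axially symmetric solution

### A. Properties of the Kerr horizon

We take $0\le a<M$ and write

$$
D=\sqrt{M^2-a^2},\qquad r_\pm=M\pm D,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Sigma_+=\Sigma|_{r=r_+}.
$$

Starting from Boyer–Lindquist coordinates, put

$$
r=M+D\cosh\xi,\qquad \sigma=\frac{D\,t}{r_+^2+a^2},\qquad \varphi=\varphi_{\rm BL}-\frac{a\,t}{r_+^2+a^2}.
$$

With $\iota=\sin^2\theta\,d\varphi$, the Kerr metric is

$$
\begin{aligned}
ds^2={}&-\frac{\sinh^2\xi}{\Sigma}\big(\Sigma_+d\sigma-aD\,\iota\big)^2+\Sigma\,(d\xi^2+d\theta^2)\\
&+\frac{\sin^2\theta}{\Sigma}\Big[(r^2+a^2)d\varphi+a(r+r_+)(\cosh\xi-1)d\sigma\Big]^2 .
\end{aligned}\tag{21}
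$$

Introduce $T=\xi\sinh\sigma$, $X=\xi\cosh\sigma$ and $\varpi=\xi^2d\sigma=X\,dT-T\,dX$. Then

$$
ds^2=\Sigma\,\big(-dT^2+dX^2+d\Omega_1^2\big)+c_1\varpi^2+2c_2\,\varpi\,\iota+c_3\,\iota^2, \tag{22}
$$

where

$$
\begin{aligned}
c_1&=\frac1{\xi^2}\Big(\Sigma-\frac{\Sigma_+^2\sinh^2\xi}{\Sigma\,\xi^2}\Big)+\frac{a^2(r+r_+)^2(\cosh\xi-1)^2\sin^2\theta}{\Sigma\,\xi^4},\\
c_2&=\frac{aD\Sigma_+\sinh^2\xi+a(r^2+a^2)(r+r_+)(\cosh\xi-1)}{\Sigma\,\xi^2},\qquad
c_3=a^2\Big(1+\frac{2Mr}{\Sigma}\Big).
\end{aligned}
$$

These coefficients are analytic in $\xi^2=X^2-T^2$ and $\cos\theta$. The coordinates cover the Kruskal domain $r>r_-$, which consists of two exteriors, the black hole and the white hole.

Near the bifurcation sphere $\mathcal B=\{T=X=0\}$, the metric (22) is non-degenerate and analytic in $(a,D)$ on the whole closed arc $a^2+D^2=M^2$, $a,D\ge0$. This includes $D=0$. Compactness of the arc makes all the estimates below uniform in the spin.

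For vectors $n$ normal to $\mathcal B$, define

$$
\phi(\exp n)=g(n,n). \tag{23}
$$

This signed squared distance is the covariant form of the static profile in [5].

The exponential map is a diffeomorphism near $\mathcal B$. It commutes with the boosts in $(T,X)$ and with the reflections $(T,\varphi)\to(-T,-\varphi)$ and $(X,\varphi)\to(-X,-\varphi)$, all of which are isometries. In each of the four wedges, every boost orbit meets $T=0$ or $X=0$ exactly once, while the null normals generate the horizon. Hence the exponential map takes $|g(n,n)|<c^2M^2$ diffeomorphically onto a neighbourhood of the entire horizon, with $c>0$ independent of $M$ and $a$. We choose $c$ so small that $|\xi^2|<1$ there, which gives $r>M$.

On this neighbourhood $\phi$ is analytic, stationary and axisymmetric. By the Gauss lemma it satisfies (3).

### B. Construction of the interior

First set $M=1$. Let $y^A$ be analytic coordinates on $\mathcal B$ and let $\gamma_{AB}$ be its metric. Parametrise the layer behind the future horizon by

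$$
(\tau,\sigma,y)\mapsto\exp_y\Big[\frac{\tau}{\sqrt{\Sigma_+}}\big(\cosh\sigma\,\partial_T+\sinh\sigma\,\partial_X\big)\Big].
$$

Then $\phi=-\tau^2$, and the metric has the form (6). Its spatial part $\hat h$ is independent of $\sigma$ and analytic up to and including $\tau=0$. The Jacobi field $\partial_\sigma$ vanishes at $\tau=0$, and its derivative there is a unit vector normal to $\mathcal B$. Therefore

$$
\hat h_{\sigma\sigma}=\tau^2+O(\tau^3),\qquad \hat h_{\sigma A}=O(\tau^2),\qquad \hat h_{AB}=\gamma_{AB}(y)+O(\tau). \tag{24}
$$

Using a finite analytic atlas and affine changes of coordinates, we can place any chosen point at $y=0$ with $\gamma_{AB}(0)=\delta_{AB}$. By compactness, (24) holds on a complex neighbourhood of $(\tau,y)=0$ whose size and constants depend on neither the point nor the spin.

For mass $M$ and the same $a/M$, the spatial metric is $h(\tau)=M^2\hat h(\tau/M)$. In the coordinates $z^1=\sigma-\sigma_0$ and $z^A=My^A$, Eq. (24) gives

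$$
h=\operatorname{diag}(\tau^2,1,1)+O(M^{-1}),\qquad \dot h=\operatorname{diag}(2\tau,0,0)+O(M^{-1}) \tag{25}
$$

at $\tau=\ell$, uniformly on the fixed complex polydisc $|z^i|<4\rho$. The leading terms are the data of $\bar h$.

We choose $M_*>\ell/c$ so large that the errors in (25) are below $\varepsilon$ for all $M\ge M_*$. This choice involves only $V$. Section III B then applies around every point of the surface $\tau=\ell$. By uniqueness, the local solutions combine into one solution on $[\ell,\infty)\times\mathbb R\times S^2$, invariant under $\partial_\sigma$ and $\partial_\varphi$.

We keep the part $\mathcal K$ of the Kruskal domain formed by the exteriors, the horizon and the layers $0<\tau\le\ell$. We attach the new solution to its future boundary, and the image of this solution under $(T,X)\to(-T,-X)$ to its past boundary.

On $\mathcal K$ we have $V=V'=0$ and set $\lambda=0$, so (4) and (5) hold. The Kerr data satisfy the vacuum constraints, so Section II B gives all the field equations for $\tau\ge\ell$. Both sides of $\tau=\ell$ solve the same equation (8), with smooth $V$ and the same data. Hence all derivatives match, and there is no surface layer. By (9), $\lambda$ does not vanish identically in the interior.

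On $\mathcal K$ the only non-zero Weyl scalar satisfies $|\Psi_2|=M/\Sigma^{3/2}\le M_*^{-2}$. Together with Section III B 3, this bounds every polynomial invariant of the Riemann tensor independently of $M$ and $a$.

### C. Completeness and causal structure

We need two known facts about the Kerr spacetime. A geodesic of its maximal extension is complete unless it reaches the curvature singularity [22]. The surface $T=0$ is a Cauchy surface of the Kruskal domain; see Appendix C of [23]. About the new regions we use only that $h$ is independent of $\sigma$ and that $K\to H$ uniformly.

Consider a geodesic whose tangent has norm $\epsilon\in\{0,\pm1\}$. Let a prime denote the affine derivative, and put $\mathcal P^2=h_{ij}z'^iz'^j$. For $\tau\ge\ell/2$,

$$
\tau'^2=\mathcal P^2-\epsilon,\qquad (\mathcal P^2)'=-2\tau'\,(hK)_{ij}z'^iz'^j . \tag{26}
$$

The eigenvalues of $K$ are bounded, and they are positive at late times. This has three consequences:

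- On an arc where $\tau$ increases, $\mathcal P$ grows by at most a fixed factor.
- On any arc where $\tau$ is monotone, $\mathcal P$ grows by at most $e^{C|\Delta\tau|}$.
- Where $\tau'=0$, we have $\mathcal P\le1$.

Suppose that a geodesic cannot be extended past a finite affine parameter. Its final segment cannot lie in $\mathcal K$, because $\mathcal K$ is closed in the maximal Kerr extension and stays away from the singularity.

Nor can the final segment lie in $\tau\ge\ell/2$. If it did, $\mathcal P$ would be bounded on all ascending arcs, so $\tau$ would be bounded. Then $\mathcal P$ would also be bounded on descending arcs. The tangent would remain in a compact set, and the geodesic would extend.

The geodesic must therefore pass infinitely often from $\phi<-\ell^2$ to $\phi>-\ell^2/4$. Each excursion contains a maximum of $\tau$ followed by a descent of at least $\ell/2$. During the first $\ell/2$ of this descent, $\mathcal P\le e^{C\ell/2}$. Each excursion thus takes an affine length bounded below by a positive constant, which is a contradiction. Hence all geodesics are complete.

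Along a causal curve in either interior, $\tau$ is strictly monotone and $|dz/d\tau|_h\le1$. Every inextendible causal curve therefore meets $\mathcal K$, and it does so in one connected piece. This piece can be prolonged, within the original black and white hole regions, to an inextendible causal curve of the Kruskal domain. It consequently crosses $T=0$ exactly once.

Therefore the spacetime is globally hyperbolic and has no Cauchy horizon. No causal curve leaves the future interior, so the event horizon remains at $r=r_+$.

### D. Mimetic field in the exterior and the critical spin

It remains to continue $\phi$ to the whole exterior. For $\phi=x(\xi,\theta)^2$, the constraint is

$$
(\partial_\xi x)^2+(\partial_\theta x)^2=\Sigma . \tag{27}
$$

We take $x$ to be the distance from $\xi=0$ in the metric $\Sigma(d\xi^2+d\theta^2)$. This agrees with (23) near the horizon. For every spin it is Lipschitz and satisfies (27) almost everywhere. We now determine when it is smooth. The case $a=0$ is immediate, so let $\chi=a/M>0$.

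Define $\alpha\in(0,\pi/2)$ and $\eta$ by

$$
\tan\alpha=\frac ra,\qquad \eta=\int_0^\xi\cos\alpha\,d\xi .
$$

Since $(dr/d\xi)^2=r^2-2Mr+a^2$, we find

$$
\frac{d\alpha}{d\eta}=\sqrt{1-y}<1,\qquad y\equiv\frac{2Mr}{r^2+a^2}=\frac{\sin2\alpha}{\chi}. \tag{28}
$$

As $r$ runs from $r_+$ to infinity, $y$ decreases from 1 to 0, and $\eta$ increases from 0 to

$$
I(\chi)=\frac\chi2\int_0^1\frac{dy}{\sqrt{(1-y)(1-\chi^2y^2)}} . \tag{29}
$$

The function $I$ increases from 0 to $\infty$ on $0<\chi<1$. We define $\chi_*$ by $I(\chi_*)=\pi/2$.

#### 1. Smooth solution for $\chi\le\chi_*$

Consider the geodesic leaving $\xi=0$ orthogonally at $\theta=\theta_0$, and put $m=\sin^2\theta_0$. With the parameter $s$ defined by $dx=\Sigma\,ds$, separation of (27) gives

$$
\Big(\frac{d\xi}{ds}\Big)^2=r^2+a^2(1-m),\qquad \Big(\frac{d\theta}{ds}\Big)^2=a^2(m-\sin^2\theta),\qquad \frac{d^2\theta}{ds^2}=-a^2\sin\theta\cos\theta . \tag{30}
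$$

For $0\le\theta_0<\pi/2$, the solution is $\sin\theta=\sin\theta_0\cos\beta$, where

$$
\frac{d\beta}{d\eta}=\sqrt{\frac{1-m\cos^2\beta}{1-m\cos^2\alpha}},\qquad\beta(0)=0 . \tag{31}
$$

Integrating (28) from a given point to infinity gives $\pi/2-\alpha<I-\eta$. Since $I\le\pi/2$, we obtain $\alpha>\eta$. As long as $\beta<\alpha$, the right side of (31) is at most 1. By continuity, therefore,

$$
0\le\beta\le\eta<\alpha<\pi/2
$$

throughout the exterior.

For $\beta<\alpha$, the right side of (31) decreases with $m$. Thus $\partial_m\beta$ obeys a linear equation with a non-positive source and zero initial value, and so $\partial_m\beta\le0$. At fixed $\xi$ we obtain

$$
\cos\theta\,\frac{\partial\theta}{\partial\theta_0}=\cos\theta_0\,\big(\cos\beta-2m\sin\beta\;\partial_m\beta\big)>0 . \tag{32}
$$

At $\theta_0=\pi/2$, linearising the last equation of (30) gives $\partial\theta/\partial\theta_0=\cosh(as)>0$.

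The poles and the equator are fixed. By reflection symmetry, $\theta_0\mapsto\theta$ is therefore an analytic diffeomorphism at every $\xi$, and the normal geodesics cover the exterior without crossing. Their arc length $x$ is analytic and even about the axis. Hence $\phi$ is analytic on the whole exterior.

#### 2. Absence of a smooth solution for $\chi>\chi_*$

Let $\phi(r,\theta)$ be any solution of (3) that is smooth for $r\ge r_+$ and positive for $r>r_+$. On the horizon, (3) reduces to $(\partial_\theta\phi)^2=4\Sigma\phi$. Evaluating this at the maximum of $\phi$ shows that $\phi$ vanishes on the horizon.

On the axis, $x=\sqrt\phi$ satisfies $\partial_\theta x=0$ and $\partial_\xi x=\sqrt{r^2+a^2}$. The function $j=\partial_\theta^2x|_{\theta=0}=\partial_\theta^2\phi/(2x)$ tends to zero at the horizon, because its numerator is $O(\xi^2)$. Differentiating (27) twice at $\theta=0$ gives

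$$
a\frac{dj}{d\eta}+j^2+a^2=0,\qquad\text{and hence}\qquad j=-a\tan\eta . \tag{33}
$$

If $I>\pi/2$, this diverges at a finite radius. Therefore no such smooth field exists for $\chi>\chi_*$.

#### 3. Value of the critical spin

Expanding (29) gives

$$
I=\chi\sum_{n\ge0} t_n\chi^{2n},\qquad t_0=1,\qquad \frac{t_n}{t_{n-1}}=\frac{4(2n-1)^2}{16n^2-1}.
$$

The recursion shows that $nt_n$ increases, and Stirling's formula gives its limit $1/\sqrt8$. Since $3t_3=320/1001$,

$$
\frac{I}{\chi}=1+\frac{4\chi^2}{15}+\frac{16\chi^4}{105}+\vartheta\Big[-\ln(1-\chi^2)-\chi^2-\frac{\chi^4}2\Big],\qquad \frac{320}{1001}\le\vartheta\le\frac1{\sqrt8}. \tag{34}
$$

This yields $I(0.94)<1.565$ and $I(0.95)>1.605$. Therefore $0.94<\chi_*<0.95$.

#### 4. A constraint that admits all spins

The bound depends on the choice $\omega\propto1/\phi$. Let $\Theta$ be a smooth function that equals $\phi$ for $\phi\le0$, has $\Theta'>0$ for $\phi<\ell^2$, and is constant for $\phi\ge\ell^2$. Define $\Phi=\Theta(\phi)$ using (23) near the horizon, and continue it as a constant further out. Because $cM>\ell$, this field is smooth for all $M\ge M_*$ and $a<M$.

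It obeys $(\partial\Phi)^2=W(\Phi)$, where $W=4\phi\,\Theta'^2$, extended by zero above the range of $\Theta$. The function $W$ is $C^1$, since $dW/d\Phi=4\Theta'+8\phi\,\Theta''$. Moreover, $\Phi$ differs from $\phi$ only where $\lambda=V=0$.

Therefore the same metric and multiplier solve the theory with constraint term $\lambda[(\partial\Phi)^2-W(\Phi)]$, and all fields are smooth for every subextremal spin. The price is that $W=1/\omega$ vanishes far from the hole. This completes the proof of statements 1–3.

### E. Photon orbits and the shadow

The exterior null geodesics are those of Kerr. For $a=0$, the photon sphere is at $3M$ and the shadow radius is $r_{\rm sh}=3\sqrt3M$. For general spin and inclination, the mean shadow radius lies between about $4.8M$ and $3\sqrt3M$ [24].

This range is inside both observational intervals used in [6], namely $2r_{\rm sh}/M=11.0\pm1.5$ for M87$^*$ [25] and $4.21\lesssim r_{\rm sh}/M\lesssim5.56$ for Sgr A$^*$ [26].

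Replacing $V(\phi)$ by $b^{-2}V(\phi/b^2)$ rescales all lengths, including $M_*$, by $b$. The threshold can thus be placed below any prescribed mass. One action then describes both objects as non-singular rotating black holes.

## V. Static and spherically symmetric solutions

### A. The mass threshold

For $a=0$ we can show that a threshold is necessary and estimate it. The interior is (10) with $k=1$. The horizon conditions at $\tau=0$ are $r=2M$, $\dot r=0$, $A=0$ and $\dot A=1$. Define

$$
J=\int_0^\infty\frac{d\tau}{\psi_1(\tau)^2}\int_0^\tau\psi_1(\tau')^{2/3}\,d\tau' , \tag{35}
$$

which is finite and depends only on $V$. With $Y=(2M)^{3/2}\psi_1f$, the first equation of (11) becomes

$$
f(\tau)=1-\frac3{16M^2}\int_0^\tau\frac{d\tau_1}{\psi_1^2}\int_0^{\tau_1}\psi_1^{2/3}f^{-1/3}\,d\tau_2 . \tag{36}
$$

Suppose that $M^2<3J/16$. Since $f\le1$, Eq. (36) forces $f$ to vanish at a finite time. Then $r\to0$, and the sectional curvature $(1+\dot r^2)/r^2$ diverges.

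Suppose instead that $M^2\ge2J/5$. As long as $f\ge1/4$, Eq. (36) gives $f\ge1-\frac{15}{32}\,4^{1/3}>\frac14$, so this bound persists for all time. It follows that $\dot f\to0$ and $\dot r/r\to H$.

The coefficient in the second equation of (11) is positive and tends to $9H^2/4$. Hence $Z$ and $\dot Z$ stay positive, and $\dot Z/Z\to3H/2$. Thus $K\to H$, and Section IV C applies.

Therefore the static black hole is singular for $M^2<3J/16$ and geodesically complete for $M^2\ge2J/5$.

### B. Photon sphere and the Hayward black hole

We now allow arbitrary $V$ and $\omega$, and replace $R$ by $F(R)$, as in [6]. Write

$$
ds^2=-N\,dt^2+\frac{d\varrho^2}{N}+r(\varrho)^2d\Omega_1^2,\qquad N=N(\varrho),\quad\phi=\phi(\varrho),
$$

and let a prime denote $d/d\varrho$. The potential and the multiplier cancel between the mixed $tt$ and $\theta\theta$ equations. With $F_R=dF/dR$, what remains is

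$$
F_R\,(R^t{}_t-R^\theta{}_\theta)=F_R'\Big(\frac{N'}2-\frac{Nr'}r\Big).
$$

Using $-2r^2(R^t{}_t-R^\theta{}_\theta)=[r^4(N/r^2)']'+2$, we obtain

$$
\big[F_R\,r^4(N/r^2)'\big]'=-2F_R . \tag{37}
$$

At a photon sphere $(N/r^2)'=0$. If $F_R$ is differentiable and non-zero there, (37) requires $[r^4(N/r^2)']'+2=0$ at that radius.

For the Hayward metric, $r=\varrho$ and $N=1-2m(r)/r$, with $m=Mr^3/(r^3+2Ml^2)$ and $l\ne0$. In this case

$$
[r^4(N/r^2)']'+2=-2r^3\Big(\frac{m'}{r^2}\Big)'=\frac{72M^2l^2r^5}{(r^3+2Ml^2)^3}>0 .
$$

A photon sphere exists, because $N/r^2$ vanishes at the outer horizon and at infinity.

Therefore, with a static mimetic field, the Hayward black hole requires $F_R$ to vanish or to be singular on its photon sphere. The different result in [6] comes from the combination of the $tt$ and angular equations used there, in which $\nu'F_R'$ appears in place of $(\nu'-1/r)F_R'$.

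### C. Regular solutions with other shadow radii

If the potential may depend on the mass, as in [6], shadows different from the Schwarzschild one can also be obtained without a singular surface. For $F=R$, Eq. (37) is the equation solved by the regular black universes of [17],

$$
r^2=\varrho^2+b^2,\qquad N=r^2\int_\varrho^\infty\frac{2(\tilde\varrho-3M)}{(\tilde\varrho^2+b^2)^2}\,d\tilde\varrho,\qquad M,b>0 . \tag{38}
$$

The function $N/r^2$ increases from a negative limit to its maximum at $\varrho=3M$, and then decreases to zero. So $N$ has one simple zero $\varrho_h$. Put

$$
\phi=\operatorname{sgn}(N)\Big(\int_{\varrho_h}^\varrho\frac{d\varrho}{\sqrt{|N|}}\Big)^2,\qquad V=-2G^t{}_t,\qquad \lambda=\frac{Nr''}{2r\phi}.
$$

The function $\phi$ is analytic with $\phi'>0$, so $V$ and $\lambda$ are analytic functions of $\phi$. Equation (3) holds by construction. Equation (4) follows from (37) and $G^t{}_t-G^\varrho{}_\varrho=2Nr''/r$, and (5) follows from the Bianchi identity.

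The shadow radius is given by

$$
r_{\rm sh}^{-2}=\int_{3M}^\infty\frac{2(\varrho-3M)}{(\varrho^2+b^2)^2}\,d\varrho .
$$

As $b$ varies, $r_{\rm sh}$ takes every value larger than $3\sqrt3M$.

## VI. Conclusion

The black holes of [6] are static, contain singular fields, and belong to actions that depend on the mass. We have shown that each potential of the form (1) gives a two-parameter family of rotating black holes that are geodesically complete and globally hyperbolic, with uniformly bounded curvature and Kerr shadows.

The construction works because the modified constraint makes $\sqrt{-\phi}$ the proper time from the bifurcation sphere. For a large mass, the potential turns on while the interior is still nearly flat on the scale $\ell$. The ensuing expansion keeps the inhomogeneity caused by rotation under control for all time. Outside the horizon, the same field is smooth exactly for $|a|/M\le\chi_*$.

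These are existence results for eternal black holes. The null energy condition is violated in the interior, as Penrose's theorem requires [27]; Eq. (9) shows that $\mu$ becomes negative as $V$ rises. We have not studied formation by collapse, dynamical stability, or the possible strong coupling on backgrounds with $\lambda=0$ discussed in [15]. We have also not computed the optimal mass threshold for non-zero spin.
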